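\documentclass[prd,eqsecnum,aps]{revtex4}
\usepackage{amsmath}
\begin{document}
\title{Structure formation on the brane: An exact and stable mimicry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a two-brane Randall--Sundrum model whose Weyl fluid is exactly cold dark matter. The bulk contains a cloud of elastic strings, which follow from a local action, obey the dominant energy condition and have subluminal wave speeds. Every solution of the four-dimensional Einstein equations with dust or collisionless matter, however inhomogeneous, is the brane metric of an exact five-dimensional solution, and the bulk is regular wherever the brane is. We separate the full linearized equations about any of the dust solutions with zero cosmological constant. In a matter-dominated universe with Hubble rate small compared with the Kaluza--Klein gap, the radion decays at least as $a^{-3/4}$ and the massive metric perturbations at least as $a^{-3/2}$, uniformly in wave number. What remains is the standard growth of structure. We also bound the massive corrections to the field of weak sources on the brane, and explain why a radiative bulk cannot give this mimicry.
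\end{abstract}

\maketitle

\section{Introduction}

The baryons were too smooth at recombination to have formed the present galaxies under their own gravity. The usual remedy is cold dark matter, which has no pressure, begins to cluster earlier, and finally collapses into halos where many streams overlap. Any substitute has to reproduce this whole history, of which the dilution law $\rho\propto a^{-3}$ is only a small part.

Braneworld gravity \cite{rs} offers a candidate. On a $Z_2$-symmetric brane with tension $\lambda$ and matter $\tau_{\mu\nu}$, the Einstein equation becomes \cite{sms,maartens}
\begin{equation}
G_{\mu\nu}+\Lambda g_{\mu\nu}=\frac{\kappa_5^4\lambda}{6}\,\tau_{\mu\nu}+\kappa_5^4{\cal S}_{\mu\nu}-{\cal E}_{\mu\nu}+{\cal F}_{\mu\nu}.
\label{sms}
\end{equation}
Here ${\cal S}_{\mu\nu}$ is quadratic in $\tau_{\mu\nu}$, and ${\cal E}_{\mu\nu}$ is the traceless projection of the bulk Weyl tensor. A bulk stress tensor $T_{MN}$ contributes
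\begin{equation}
{\cal F}_{\mu\nu}=\tfrac23\kappa_5^2\left[T_{\mu\nu}+\left(T_{nn}-\tfrac14T^M_M\right)g_{\mu\nu}\right],
\label{F}
\end{equation}
where $n$ denotes the unit normal. Following Pal \cite{pal}, we call ${\cal F}_{\mu\nu}-{\cal E}_{\mu\nu}$ the Weyl fluid.

Pal proposed that the Weyl fluid of a radiative Vaidya bulk can take the place of dark matter in structure formation. His argument assumes linear Newtonian fluid equations, drops the sound speed, and determines the bulk only approximately near the brane. Its relativistic sequel \cite{pal2} sets the flux and anisotropic stress of the Weyl fluid to zero by hand. Pressureless \emph{homogeneous} Weyl fluids have been obtained from generalized Vaidya metrics \cite{mirage}, from Nambu--Goto strings \cite{bubble,sherpa}, and from a linear dilaton black hole \cite{fmq}.

The closest inhomogeneous solutions are those of Neves and Vaz \cite{nv}, which extend earlier factorized cosmologies \cite{kkop,kk,ekr}. They showed that a warped product metric requires a normal bulk pressure equal to half the four-dimensional trace, and they embedded spherical dust collapse in this way. Their bulk stress tensor is prescribed, so it has no dynamics of its own. They later reported a radion instability for the Randall--Sundrum warp when the equation of state is held fixed, and changed the warp to avoid it \cite{nv2}.

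Our goal is to obtain the mimicry from a closed dynamical theory and to show that it survives perturbations of the bulk. We establish three results.
\begin{enumerate}
\item For one explicit bulk action, \emph{every} Einstein--dust or Einstein--Vlasov spacetime is an exact brane metric. No symmetry, weak-field limit or expansion in the AdS radius is involved.
\item About any of the dust solutions with $\Lambda=0$, the linearized five-dimensional equations separate exactly. The massless sector is general relativity with cold dark matter, including the first-order gravity of matter on the brane.
\item In the matter-dominated universe, well below the Kaluza--Klein scale, all other metric perturbations decay. The bounds are uniform in wave number and in the Kaluza--Klein level.
\end{enumerate}
The warped product ansatz is taken from the works above. The matter model that realizes it, the separation and the stability theorem are, to our knowledge, new. The price is a second brane and a world-sheet potential matched to the warp factor.

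Section II defines the model and derives the exact and the perturbed equations. Section III solves them and compares the outcome with other models. Section IV describes the bulk, and Section V collects the conclusions and the open issues.

\section{Effective equations and their perturbations}

We work on the fundamental region $0\le y\le d$ of the orbifold, with our brane at $y=0$. A prime denotes $\partial_y$. Let $\gamma_{\mu\nu}$ and $K_{\mu\nu}$ be the metric and extrinsic curvature of the surfaces of constant $y$. The field equations are
\begin{align}
{\cal G}_{MN}&\equiv{}^{(5)}G_{MN}-\frac{6}{\ell^2}g^{(5)}_{MN}=\kappa_5^2T_{MN},\label{bulk}\\
K_{\mu\nu}-K\gamma_{\mu\nu}&=-\tfrac12\kappa_5^2(\tau_{\mu\nu}-\lambda\gamma_{\mu\nu})\quad\text{at }y=0,\label{junc}
\end{align}
with $K_{\mu\nu}-K\gamma_{\mu\nu}=-\frac12\kappa_5^2\lambda_d\gamma_{\mu\nu}$ at $y=d$. For a metric $N^2dy^2+\gamma_{\mu\nu}dx^\mu dx^\nu$ we have $K_{\mu\nu}=\gamma'_{\mu\nu}/2N$ and the standard decomposition
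\begin{align}
{}^{(5)}G_{nn}={}&\tfrac12\left(K^2-K^\alpha_\beta K^\beta_\alpha-R[\gamma]\right),\qquad
{}^{(5)}G_{n\mu}=D_\nu K^\nu_\mu-D_\mu K,\nonumber\\
{}^{(5)}G^\mu_\nu={}&G^\mu_\nu[\gamma]-N^{-1}(D^\mu D_\nu-\delta^\mu_\nu D^2)N
-(N^{-1}\partial_y+K)(K^\mu_\nu-\delta^\mu_\nu K)
-\tfrac12\delta^\mu_\nu\left(K^2-K^\alpha_\beta K^\beta_\alpha\right).
\label{gauss}
\end{align}

Let $W(y)>0$ be the warp factor of the empty model:
\begin{equation}
W''=\frac{W}{\ell^2},\qquad W(0)=1,\qquad W'(0)=-\frac{\kappa_5^2\lambda}{6},\qquad \frac{W'(d)}{W(d)}=\frac{\kappa_5^2\lambda_d}{6}.
\label{warp}
\end{equation}
The constant $3(W'^2-W^2/\ell^2)$ is the $\Lambda$ of Eq.~(\ref{sms}). The Randall--Sundrum tuning gives $\Lambda=0$ and $W=e^{-y/\ell}$. The four-dimensional gravitational coupling is
\begin{equation}
\kappa^2=\frac{\kappa_5^2}{2V},\qquad V=\int_0^dW^2dy .
\end{equation}

\subsection*{The bulk matter}

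Consider strings that join the two branes, with ends free to slide along them. Each world sheet carries a scalar $\theta$ that increases from $0$ on our brane to $d$ on the other. We use $\theta$ as the spatial world-sheet coordinate and $\sigma$ as the time coordinate. If $\omega_{AB}$ is the metric induced by the embedding $X^M(\sigma,\theta)$, the action of one string is
\begin{equation}
S=-\int d\sigma\,d\theta\,\sqrt{-\omega}\;U,\qquad
U=\mu W(\theta)\sqrt{\frac{1+\omega^{AB}\partial_A\theta\,\partial_B\theta}{2}},
\label{action}
\end{equation}
with $\mu>0$ constant. Here $W(\theta)$ is a fixed function of the world-sheet field. For $\Lambda=0$ this is a Born--Infeld action with the potential $e^{-\theta/\ell}$.

Let $s=(\omega^{\theta\theta})^{-1/2}$ be the proper length per unit $\theta$. Let $u^A$ be the unit velocity of a point of fixed $\theta$, and $e^A$ the unit vector orthogonal to it. Varying $\omega_{AB}$ gives the stress tensor $t^{AB}=Uu^Au^B-{\cal T}e^Ae^B$, with tension
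\begin{equation}
{\cal T}=\frac{\partial(sU)}{\partial s}=\frac{s^2}{1+s^2}\,U,\qquad U{\cal T}=\tfrac12\mu^2W^2(\theta).
\label{eos}
\end{equation}
At each $\theta$ this is the transonic equation of state of a wiggly cosmic string \cite{carter}. The squared transverse and longitudinal wave speeds are ${\cal T}/U$ and $-(\partial{\cal T}/\partial U)_\theta$, and both equal $s^2/(1+s^2)$. In every state, therefore, the waves are real and subluminal and $0<{\cal T}<U$. The equation of motion is
\begin{equation}
\partial_A\!\left(\sqrt{-\omega}\,t^{AB}\partial_BX^M\right)+\sqrt{-\omega}\,t^{AB}\,\Gamma^M_{PQ}\,\partial_AX^P\partial_BX^Q=0 .
\label{eom}
\end{equation}
The bulk matter is a continuous cloud of such strings, interacting only through gravity. If they are distributed with a measure $d\nu$, then
\begin{equation}
T^{MN}=\int d\nu\int d\sigma\,d\theta\,\sqrt{-\omega}\;t^{AB}\partial_AX^M\partial_BX^N\,
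\frac{\delta^5(X-X(\sigma,\theta))}{\sqrt{-g^{(5)}}}.
\label{cloud}
\end{equation}

\subsection*{The exact equation on the brane}

Take any Lorentzian metric $g_{\mu\nu}(x)$ and any family of timelike curves $x^\mu(\sigma)$, parametrized by proper time and distributed with the measure $d\nu$. Regarded as particles of mass $M=2\mu V$, the curves have the stress tensor
\begin{equation}
T^{*\mu\nu}=M\int d\nu\int d\sigma\;\dot x^\mu\dot x^\nu\,\frac{\delta^4(x-x(\sigma))}{\sqrt{-g}} .
\end{equation}
A single stream gives dust, $T^*_{\mu\nu}=\rho^*u_\mu u_\nu$. A distribution in phase space gives Vlasov matter. We extend these data into the bulk by
\begin{equation}
dS_5^2=dy^2+W^2(y)\,g_{\mu\nu}(x)dx^\mu dx^\nu,\qquad X^\mu=x^\mu(\sigma),\qquad X^y=\theta .
\label{lift}
\end{equation}

\textbf{Result 1.} \emph{With $\tau_{\mu\nu}=0$, the configuration (\ref{lift}) solves the bulk equations, the string equations and all boundary conditions if and only if the curves are geodesics of $g$ and}
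\begin{equation}
G_{\mu\nu}[g]+\Lambda g_{\mu\nu}=\kappa^2T^*_{\mu\nu}.
\label{exact}
\end{equation}

To prove this, note first that $K^\mu_\nu=(W'/W)\delta^\mu_\nu$. Both junction conditions then follow from Eq.~(\ref{warp}). The strings meet the branes orthogonally, as free ends must.

The world-sheet metric is $-W^2d\sigma^2+d\theta^2$. Hence $s=1$, $U=\mu W$, ${\cal T}=U/2$, and
\begin{equation}
\sqrt{-\omega}\,t^{\sigma\sigma}=\mu,\qquad \sqrt{-\omega}\,t^{\theta\theta}=-\tfrac12\mu W^2,\qquad t^{\sigma\theta}=0 .
\end{equation}
Since $\Gamma^y_{\mu\nu}=-WW'g_{\mu\nu}$, the $y$ component of Eq.~(\ref{eom}) reads $-\mu WW'+\mu WW'=0$ and holds identically. The other four components are the geodesic equation of $g$.

Using $\sqrt{-g^{(5)}}=W^4\sqrt{-g}$ and $\kappa_5^2\mu=\kappa^2M$ in Eq.~(\ref{cloud}), we find
\begin{equation}
\kappa_5^2T_{\mu\nu}=\kappa^2T^*_{\mu\nu},\qquad T_{\mu y}=0,\qquad T_{yy}=\frac{g^{\mu\nu}T_{\mu\nu}}{2W^2}.
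\label{Tlift}
\end{equation}
On the geometric side, Eqs.~(\ref{gauss}) and (\ref{warp}) give
\begin{equation}
{\cal G}_{\mu\nu}=G_{\mu\nu}[g]+\Lambda g_{\mu\nu},\qquad {\cal G}_{\mu y}=0,\qquad
{\cal G}_{yy}=\frac{4\Lambda-R[g]}{2W^2}=\frac{g^{\mu\nu}{\cal G}_{\mu\nu}}{2W^2}.
\label{Glift}
\end{equation}
The tangential Einstein equations are thus Eq.~(\ref{exact}), and the normal one is its trace. This completes the proof. Comparison with Eq.~(\ref{sms}) shows that the Weyl fluid is precisely $\kappa^2T^*_{\mu\nu}$.

\subsection*{The perturbation equations}

We now set $\Lambda=0$, as in Ref.~\cite{pal}, and perturb an arbitrary dust solution of the form (\ref{lift}). The background need not be homogeneous. We also admit a conserved source $\tau_{\mu\nu}$ of first order on our brane.

Keep the branes at $y=0$ and $y=d$. A change of $y$ that vanishes at both ends brings $\delta g^{(5)}_{yy}$ to a multiple of $W^{-2}$. A change of $x^\mu$ then removes $\delta g^{(5)}_{\mu y}$. The general perturbation is therefore
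\begin{align}
dS_5^2&=(1+2\varphi)dy^2+W^2\left[(1-\varphi)g_{\mu\nu}+h_{\mu\nu}(x,y)\right]dx^\mu dx^\nu,\qquad \varphi=\frac{r(x)}{W^2},\nonumber\\
\delta X^\mu&=\xi^\mu(x,y),\qquad \delta X^y=\zeta(x,y).
\end{align}
The field $r$ is the radion, in the form used in Ref.~\cite{cgr}. A reparametrization of $\sigma$ sets $u_\mu\xi^\mu=0$. Indices are moved with $g$, and we write $h=h^\mu_\mu$ and $\tau=\tau^\mu_\mu$. A dot denotes $u^\mu\nabla_\mu$.

Because $\varphi'=-2\varphi W'/W$, the radion drops out of the extrinsic curvature:
\begin{equation}
K^\mu_\nu=-\ell^{-1}\delta^\mu_\nu+\tfrac12(h^\mu_\nu)' .
\end{equation}
The boundary conditions are $\zeta=0$ and $\xi_\mu'=0$ at both ends, together with
\begin{equation}
(h_{\mu\nu}-g_{\mu\nu}h)'\big|_{y=0}=-\kappa_5^2\tau_{\mu\nu},\qquad h'_{\mu\nu}\big|_{y=d}=0 .
\label{bc}
\end{equation}

The stretch of a string changes by $\delta s=\varphi+\zeta'$. At a fixed bulk point, Eqs.~(\ref{action}) and (\ref{eos}) give
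\begin{equation}
\frac{\delta U}{U}=-\frac{\delta s}{2}-\frac{W'}{W}\zeta,\qquad \delta\!\left(\frac{\cal T}{U}\right)=\frac{\delta s}{2}.
\end{equation}
The strings cut each surface of constant $y$ in a dust flow displaced by $\xi$. Let $\delta T^*_{\mu\nu}[h,\xi]$ be the change of the four-dimensional dust tensor under $h$ and $\xi$, at fixed particle mass and number.

The radion cancels in $T_{\mu\nu}$, since $U$, the number density and $u_\mu u_\nu$ change by the fractions $-\varphi/2$, $3\varphi/2$ and $-\varphi$. It also cancels in ${\cal G}_{\mu\nu}$, between the first two terms of ${}^{(5)}G^\mu_\nu$ in Eq.~(\ref{gauss}). The mixed stress comes from the bulk components $u_y=\dot\zeta/W$ and $e_\mu=W^2\xi'_\mu+\dot\zeta u_\mu$ of the string frame.

With these ingredients, the equations for ${\cal G}_{\mu\nu}$, ${\cal G}_{\mu y}$ and ${\cal G}_{nn}-\frac12\gamma^{\mu\nu}{\cal G}_{\mu\nu}$ become
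\begin{align}
\delta G_{\mu\nu}[h]-\frac{\left[W^4(h_{\mu\nu}-g_{\mu\nu}h)'\right]'}{2W^2}
&=\kappa^2\left(\delta T^*_{\mu\nu}[h,\xi]-\frac{(W^2\zeta)'}{2W^2}\,T^*_{\mu\nu}\right),\label{p1}\\
(\nabla^\nu h_{\mu\nu}-\nabla_\mu h)'&=\kappa^2\rho^*\left(\frac{u_\mu\dot\zeta}{W^2}-\xi'_\mu\right),\label{p2}\\
\left(W^2h'-\tfrac23\kappa^2\rho^*\zeta\right)'&=-\frac{2}{W^2}\left(\nabla^2-\tfrac13\kappa^2\rho^*\right)r ,\label{p3}
\end{align}
where $\nabla^2=\nabla^\mu\nabla_\mu$. These are all fifteen Einstein equations. For a single stream of strings, the equations of motion are equivalent to $\nabla_MT^{MN}=0$ and so follow from them.

Introduce the usual graviton eigenfunctions,
\begin{equation}
(W^4\psi_n')'=-m_n^2W^2\psi_n,\qquad \psi_n'(0)=\psi_n'(d)=0,\qquad \int_0^dW^2\psi_n\psi_j\,dy=V\delta_{nj},
\end{equation}
with $\psi_0=1$ and $0=m_0<m_1<\cdots$. Define the projections
\begin{equation}
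\left(h^{(n)}_{\mu\nu},\xi^{(n)}_\mu\right)=\frac1V\int_0^dW^2\psi_n\,(h_{\mu\nu},\xi_\mu)\,dy,\qquad
\chi^{(n)}=\frac{1}{m_n^2V}\int_0^dW^2\psi_n'\,\zeta\,dy\quad(n\ge1).
\end{equation}
They determine the perturbation together with $r$. Indeed the $\psi_n$ are complete, and if every $\chi^{(n)}$ vanishes then $(W^2\zeta)'$ is orthogonal to every $\psi_n$, so that $\zeta=0$. The metric perturbation on our brane is
\begin{equation}
\delta g_{\mu\nu}=h^{(0)}_{\mu\nu}-r\,g_{\mu\nu}+\sum_{n\ge1}\psi_n(0)h^{(n)}_{\mu\nu}.
\label{branemetric}
\end{equation}

\textbf{Result 2.} \emph{The three kinds of term in Eq.~(\ref{branemetric}) evolve independently. The massless sector and the radion obey}
\begin{align}
\delta G_{\mu\nu}[h^{(0)}]&=\kappa^2\left(\delta T^*_{\mu\nu}[h^{(0)},\xi^{(0)}]+\tau_{\mu\nu}\right),\label{zero}\\
\left(\nabla^2-\tfrac13\kappa^2\rho^*\right)r&=\tfrac13\kappa^2e^{-2d/\ell}\,\tau .\label{radion}
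\end{align}
\emph{Each level $n\ge1$, with its label suppressed, obeys}
\begin{align}
\delta G_{\mu\nu}[h]+\tfrac12m^2(h_{\mu\nu}-g_{\mu\nu}h)&=\kappa^2\left(\delta T^*_{\mu\nu}[h,\xi]+\tfrac12m^2\chi T^*_{\mu\nu}+\psi(0)\tau_{\mu\nu}\right),\nonumber\\
\nabla^\nu h_{\mu\nu}-\nabla_\mu h&=\kappa^2\rho^*(u_\mu\dot\chi-\xi_\mu),\label{level}\\
h&=\tfrac23\kappa^2\left(\rho^*\chi-\psi(0)\tau/m^2\right).\nonumber
\end{align}

For the proof, multiply Eq.~(\ref{p1}) by $W^2\psi_n$ and integrate by parts, using Eq.~(\ref{bc}). This gives Eq.~(\ref{zero}) and the first line of Eq.~(\ref{level}). Multiplying Eq.~(\ref{p2}) by $W^4\psi_n'$ and integrating gives the second line.

Next put $J(y)=\int_y^dW^{-2}dy$, and note that $h'(0)=\kappa_5^2\tau/3$ and $\kappa_5^2=2\kappa^2e^{-2d/\ell}J(0)$. The integral of Eq.~(\ref{p3}) over the whole interval is Eq.~(\ref{radion}). Its integral from $y$ to $d$ is then
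\begin{equation}
W^2h'-\tfrac23\kappa^2\rho^*\zeta=\tfrac13\kappa_5^2\,\tau\,J(y)/J(0).
\label{int3}
\end{equation}
We have $J=\frac\ell2(e^{2d/\ell}-W^{-2})$ and $\int_0^d W^2\psi_n\,dy=0$ for $n\ge1$. An integration by parts therefore gives $\int_0^dW^2\psi_n'J\,dy=-\psi_n(0)J(0)$. Multiplying Eq.~(\ref{int3}) by $W^2\psi_n'$ and integrating yields the last line of Eq.~(\ref{level}), which ends the proof.

\section{Solutions with the Weyl fluid}

\subsection*{Growth of structure}

By Result 1, the Weyl fluid follows every relativistic history of cold dark matter, for any $\Lambda$ allowed by Eq.~(\ref{warp}). The dust solutions include the growth of fluctuations to all orders, turnaround and collapse, with or without vorticity. The Vlasov solutions include overlapping streams, halos and their mergers. The entire brane metric agrees with that of general relativity, so lensing and the motion of test matter agree as well.

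In particular, take the Einstein--de Sitter background, with $a\propto t^{2/3}$ and $\kappa^2\rho^*=3H^2$. Treat the baryons as test matter, which is the limit $\Omega_B\ll\Omega^*$ used in Ref.~\cite{pal}. In the synchronous gauge comoving with the Weyl fluid, Eq.~(\ref{zero}) and the geodesic equation give the familiar equations
\begin{equation}
\ddot\delta^*+2H\dot\delta^*=\tfrac32H^2\delta^*,\qquad
\ddot\delta_B+2H\dot\delta_B=\tfrac32H^2\delta^*
\end{equation}
on all scales. The growing solution is $\delta^*\propto a$, with $\delta_B=\delta^*+c_1+c_2a^{-1/2}$. Choosing $c_2=0$ and $\delta_B=0$ at redshift $z_N$, we obtain
\begin{equation}
\delta_B=\delta^*\left(1-\frac{1+z}{1+z_N}\right).
\end{equation}
This is the catch-up law of Ref.~\cite{pal}. Here it follows from the five-dimensional equations, with no sound speed to neglect.

The gravity of the baryons can be included in two ways. Result 2 does so to first order in their density, on a background in which the Weyl fluid may already be nonlinear. It can also be done exactly when the two components move together, provided our brane carries an induced curvature term $R/2\kappa_b^2$. That term replaces $\tau_{\mu\nu}$ by $\tau_{\mu\nu}-G_{\mu\nu}/\kappa_b^2$ in Eq.~(\ref{junc}). Define
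\begin{equation}
\kappa_{\rm tot}^{-2}=\kappa^{-2}+\kappa_b^{-2},\qquad \beta=\kappa_{\rm tot}^2/\kappa_b^2 .
\end{equation}
Take any dust or Vlasov solution of $G_{\mu\nu}+\Lambda g_{\mu\nu}=\kappa_{\rm tot}^2T^{\rm tot}_{\mu\nu}$. Place a fraction $\beta$ of its matter on the brane and represent the rest by strings.

Equation (\ref{exact}) then holds, because $\kappa^2(1-\beta)=\kappa_{\rm tot}^2$. The junction condition holds too, because $\beta T^{\rm tot}_{\mu\nu}-G_{\mu\nu}/\kappa_b^2=\Lambda g_{\mu\nu}/\kappa_b^2$ only shifts the tension. The solution is thus exact with a finite baryon fraction $\beta$, whose value is fixed by $\kappa_b$. We omit the induced term from now on.

\subsection*{Decay of the remaining modes}

Exact solutions would be of little use if the radion or the massive levels grew. Warped products are prone to such growth, as black strings show \cite{gl}. We now exclude it on the Einstein--de Sitter background. Let $k$ be the comoving wave number.

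The radion can be treated directly. In conformal time $\eta$ we have $a\propto\eta^2$. Put $Z=\eta^{3/2}r$ and ${\cal D}=\eta\,\partial_\eta$. Without a source, Eq.~(\ref{radion}) becomes
\begin{equation}
{\cal D}^2Z+\left(k^2\eta^2+\tfrac74\right)Z=0 .
\end{equation}
The quantity $|Z|^2+|{\cal D}Z|^2/(k^2\eta^2+\frac74)$ is nonincreasing. Hence $r=O(a^{-3/4})$ uniformly in $k$. The positive mass term in Eq.~(\ref{radion}) comes from the elasticity of the strings. Stabilization of a radion by wound strings is known from homogeneous string gas cosmology \cite{pb}.

For the massive levels, let $|\tau_k|$ be the norm of the orthonormal components of one Fourier mode of $\tau_{\mu\nu}$. Define
\begin{equation}
\|\tau_k\|_t=a^{-3/2}(t)\left[a^{3/2}(t_0)\,|\tau_k(t_0)|+\int_{t_0}^ta^{3/2}\left(|\dot\tau_k|+H|\tau_k|\right)dt'\right].
\end{equation}

\textbf{Result 3.} \emph{There are numerical constants $\epsilon_0,C>0$, independent of $\ell$, $d$, $n$ and $k$, with the following property. Suppose $H(t_0)\le\epsilon_0m_1$. In suitable brane coordinates, the orthonormal components of the contribution of level $n\ge1$ to the brane metric satisfy}
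\begin{equation}
|\delta_ng(t)|\le C\,\frac{|\psi_n(0)|\,|w_n(t_0)|}{m_n\,a^{3/2}(t)}+C\kappa^2\,\frac{\psi_n(0)^2}{m_n^2}\,\|\tau_k\|_t
\qquad(t\ge t_0).
\label{bound}
\end{equation}
\emph{Here $w_n$ is the vector of gauge-invariant amplitudes defined in Eq.~(\ref{w}). Without a source, the proper displacements of the strings at each level remain bounded.}

The proof covers scalar, vector and tensor modes together. We drop the label $n$ and allow $C$ to change from line to line.

\emph{(i) Removal of the warp.} Equations (\ref{level}) know about $W$ only through $m$ and $\psi(0)$. Consider the unwarped model $W\equiv1$, $\ell=\infty$, with the background
\begin{equation}
-dt^2+a^2d\mathbf{x}^2+dy^2 .
\end{equation}
Insert the profiles $h_{\mu\nu}\cos my$, $\xi_\mu\cos my$ and $\zeta=\chi\,(\cos my)'$, with $r=0$. Add the conserved external bulk source $\psi(0)\tau_{\mu\nu}\cos my$. The calculation that led to Eqs.~(\ref{p1})--(\ref{p3}) then gives exactly Eqs.~(\ref{level}).

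It is therefore enough to estimate a plane wave in this homogeneous five-dimensional universe. Its physical wave vector is
\begin{equation}
q_a=(k/a,0,0,m)=q\,(\sin\vartheta,0,0,\cos\vartheta).
\end{equation}
With $\epsilon=H/m$, we have
\begin{equation}
\dot q=-Hq\sin^2\vartheta\le0,\qquad \dot\vartheta=-H\sin\vartheta\cos\vartheta,\qquad \dot\epsilon=-\tfrac32H\epsilon,\qquad \frac Hq=\epsilon\cos\vartheta .
\label{rates}
\end{equation}

\emph{(ii) Canonical form.} Multiply the action by $2\kappa^2$ and use the canonical variables of Ref.~\cite{adm}. Let $\hat\gamma_{ab}$ be the metric of the four-dimensional spatial slices, and $\pi^{ab}$ its momentum. Label the strings by their unperturbed positions, and let $P_a$ be the momentum conjugate to $X^a$. The constraints are
\begin{align}
{\cal C}&=\hat\gamma^{-1/2}\left(\pi^{ab}\pi_{ab}-\tfrac13\pi^2\right)-\hat\gamma^{1/2}\hat R+\int E\,\delta^4(x-X),\nonumber\\
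{\cal C}_a&=-2\hat D_b\pi^b_a-\int P_a\,\delta^4(x-X),
\end{align}
where the integrals run over the labels and $\theta$. The Legendre transform of Eq.~(\ref{action}) gives
\begin{equation}
E=\left[\tfrac12b^2\left(1+|\partial_\theta X|^2\right)+|P|^2+(P_a\partial_\theta X^a)^2\right]^{1/2},
\qquad b=2\kappa^2\rho^*a^3=6H^2a^3 .
\end{equation}
The quantity $b$ is constant. In the background $P_a=0$, and the orthonormal components of $\pi^{ab}$ are numerical multiples of $Ha^3$.

Rescale the orthonormal components of the perturbations by
\begin{equation}
\delta\hat\gamma_{ab}=a^{-3/2}f_{ab},\quad \delta\pi^{ab}=a^{3/2}p^{ab},\quad \delta X^a=b^{-1/2}Y^a,\quad P_a=b^{1/2}\Pi_a,
\end{equation}
and write $\Sigma_{\mu\nu}=\kappa^2\psi(0)a^{3/2}\tau_{\mu\nu}$ for the source. This transformation is canonical. Its time dependence adds terms of the form $Hpf$ and $H\Pi Y$ to the Hamiltonian.

Since $b^{1/2}a^{-3/2}=\sqrt6H$, the quadratic Hamiltonian consists of three parts. The first is that of linearized gravity in flat space. The second is that of free strings,
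\begin{equation}
{\cal H}_{\rm str}=\tfrac12\left(|\Pi|^2+|\Pi_y|^2\right)+\tfrac18m^2\left(2|Y|^2-|Y_y|^2\right).
\end{equation}
The third is a finite sum, with numerical coefficients, of terms of the types
\begin{equation}
Hpf,\qquad H^2ff,\qquad H\Pi Y,\qquad Hq_afY,\qquad \Sigma f .
\label{terms}
\end{equation}
No term $q^2YY$ occurs, because $E$ contains no derivatives across the strings. In the same notation, the linearized constraints are
\begin{equation}
q^2f^a_a-q^aq^bf_{ab}=\{Hp,\;H^2f,\;Hq_aY,\;\Sigma\},\qquad
q_bp^{ab}=\{Hq_cf,\;H\Pi,\;\Sigma\},
\label{constraints}
\end{equation}
where the braces stand for linear combinations with numerical coefficients.

\emph{(iii) Reduction.} Impose the gauge
\begin{equation}
p^a_a=0,\qquad q^b\left(f_{ab}-\tfrac14\delta_{ab}f^c_c\right)=0 .
\label{gauge}
\end{equation}
A gauge transformation with parameters $a^{-3/2}(\alpha^0,\alpha^a)$ changes $p^a_a$ by $\pm3q^2\alpha^0+\{H^2\alpha^0,Hq_c\alpha^a\}$. It changes $f_{ab}$ by $i(q_a\alpha_b+q_b\alpha_a)+\{H\alpha^0\}$. The matrix that takes $q^2\alpha$ to the left sides of Eq.~(\ref{gauge}) is thus invertible at $\epsilon=0$ and has corrections of order $\epsilon$.

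For small $\epsilon_0$ the gauge can therefore be reached, and it is unique. By uniqueness it respects the reflection $y\to-y$. On $y=0$ it acts only as a change of brane coordinates.

In this gauge $f_{ab}=f^{TT}_{ab}+\phi\,\delta_{ab}$ and $p^{ab}=p^{TT\,ab}+p^{L\,ab}$, where $TT$ means transverse and traceless, and $p^L$ is traceless and longitudinal. Expand the $TT$ parts in five orthonormal polarization tensors that rotate with $\vartheta$, and set
\begin{equation}
w=\left(p^{TT},\;qf^{TT},\;\Pi,\;mY\right).
\label{w}
\end{equation}
The left sides of Eq.~(\ref{constraints}) are $3q^2\phi$ and $q_bp^{L\,ab}$. After division by $q$, every term on the right sides other than $\Sigma/q$ is $\epsilon$ times a bounded multiple of a component of $(p,qf,\Pi,mY)$. For small $\epsilon_0$ we can therefore solve the constraints:
\begin{equation}
(q\phi,\,p^L)=\epsilon A_1w+B_1\Sigma/q .
\label{solved}
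\end{equation}
Here and below, $A_i$ and $B_i$ are matrices that depend smoothly on $(\epsilon,\vartheta)$ and on nothing else. These variables range over the compact set $[0,\epsilon_0]\times[0,\pi/2]$, so the matrices and their derivatives are uniformly bounded.

Substitute Eq.~(\ref{solved}) in the action. Since $p^a_a=0$, the term $p^{ab}\dot f_{ab}$ contains no $\dot\phi$. It reduces to the canonical term for the $TT$ amplitudes, plus a term $\dot\vartheta\,pf$ from the rotation of the polarizations. The latter is of the first type in Eq.~(\ref{terms}).

Every source-free term in Eq.~(\ref{terms}) carries a factor $\epsilon$ when written in the variables $(p,qf,\Pi,mY)$. For example, $Hq\,fY=\epsilon\,(qf)(mY)$. Up to terms independent of $w$, the reduced Hamiltonian is therefore
\begin{equation}
{\cal H}={\cal H}_0+\epsilon\,w^\dagger A_2w+\frac{{\rm Re}\,(w^\dagger B_2\Sigma)}{q},\qquad
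{\cal H}_0=|p^{TT}|^2+\tfrac14q^2|f^{TT}|^2+{\cal H}_{\rm str}.
\label{reduced}
\end{equation}
We have $|w|^2/8\le{\cal H}_0\le|w|^2$. For small $\epsilon_0$, the quadratic part of ${\cal H}$ is thus uniformly equivalent to $|w|^2$.

\emph{(iv) Free evolution.} Let $\Sigma=0$. Along a solution, $d{\cal H}/dt$ equals the explicit time derivative of ${\cal H}$ at fixed canonical variables. The contribution of ${\cal H}_0$ is nonpositive because $\dot q\le0$. By Eq.~(\ref{rates}), the remainder contributes at most $C\epsilon H|w|^2$. Hence $d{\cal H}/dt\le C\epsilon H{\cal H}$. Since $\int_{t_0}^\infty\epsilon H\,dt=\frac23\epsilon(t_0)$, we conclude that
\begin{equation}
|w(t)|\le C|w(t_1)|\qquad\text{for all }t\ge t_1\ge t_0 .
\label{free}
\end{equation}
This bounds $Y$, and so the proper displacement $b^{-1/2}Y$.

\emph{(v) The source.} At each time, ${\cal H}$ has a unique minimum $w_*=B_3\Sigma/q$. Subtract the corresponding values from the canonical variables. The difference obeys the free equation, forced by minus the time derivative of those values. By Eq.~(\ref{rates}), the forcing is at most $C(|\dot\Sigma|+H|\Sigma|)/q$ in the norm $|w|$. Duhamel's formula and Eq.~(\ref{free}) then give
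\begin{equation}
|w(t)|+\frac{|\Sigma(t)|}{m}\le C|w(t_0)|+\frac Cm\left[|\Sigma(t_0)|+\int_{t_0}^t\left(|\dot\Sigma|+H|\Sigma|\right)dt'\right].
\label{duhamel}
\end{equation}

\emph{(vi) The metric.} Equation (\ref{solved}) gives $|f|\le C(|w|/q+|\Sigma|/q^2)$. The perturbed lapse and shift are fixed by requiring that Eq.~(\ref{gauge}) persist in time. This is a linear system for $q^2a^{3/2}$ times the lapse and shift perturbations. Its matrix is the one inverted in step (iii), and its right side is at most $C(q|w|+|\Sigma|)$.

Every orthonormal component of the metric perturbation is therefore at most $Ca^{-3/2}(|w|/m+|\Sigma|/m^2)$. Restricting to $y=0$, multiplying by $\psi_n(0)$ and using Eq.~(\ref{duhamel}) proves Eq.~(\ref{bound}).

The source terms in Eq.~(\ref{bound}) can be summed over the tower. Put $I(y)=\int_y^dW^2dy$, so that $\int_0^dI\psi_n'dy=-V\psi_n(0)$ for $n\ge1$. The functions $W^2\psi_n'/(m_n\sqrt V)$ are orthonormal on $[0,d]$. Moreover $I\le\ell W^2/2$ and $I\le VW^2$. Bessel's inequality gives
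\begin{equation}
\sum_{n\ge1}\frac{\psi_n(0)^2}{m_n^2}\le\frac1V\int_0^d\frac{I^2}{W^4}\,dy\le\frac{\ell d}{2}.
\end{equation}
If the massive levels are initially unexcited, their total contribution is thus at most $C\kappa^2\ell d\,\|\tau_k\|_t$. For comparison, the Newtonian potential of the source is of order $\kappa^2a^2|\tau_k|/k^2$.

The gap is also easy to estimate. With $z=\ell e^{y/\ell}$, the function $v=W^{3/2}\partial_z\psi_n$ satisfies $-\partial_z^2v+3v/(4z^2)=m_n^2v$ and vanishes at both ends. Hence $m_1>\pi e^{-d/\ell}/\ell$.

For $\ell=10\,\mu$m and $d=10\ell$, this gives $m_1^{-1}<0.1$~m, so that $H/m_1<10^{-21}$ throughout the matter era. We have not evaluated $\epsilon_0$, but it is a pure number that involves none of these scales. The radion couples to brane matter with the usual relative strength $e^{-2d/\ell}/3$ \cite{gt}, which is below $10^{-9}$ in this example.

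Results 2 and 3 together show that the mimicry needs no special choice of the linear initial data. The potential of the growing mode stays constant, while the radion and each massive contribution to the metric die away.

\subsection*{Comparison with other models}

The Weyl fluid of Ref.~\cite{pal} has an equation of state different from that of cold dark matter, and imitates only its linear growth. Ours has the same stress tensor and the same nonlinear dynamics. The constructions of Refs.~\cite{mirage,sherpa,fmq} obtain the homogeneous expansion law, and Ref.~\cite{sherpa} notes that the coupled brane--bulk perturbation problem is still open there. Those models have the advantage of needing only one brane.

The spherical dust metrics of Ref.~\cite{nv} are special cases of Result 1. The radion instability of Ref.~\cite{nv2} assumes an equation of state that does not respond to the radion. In our model it does respond, through $\delta({\cal T}/U)=\delta s/2$, and the Randall--Sundrum warp is retained. The massive gravitons studied in Ref.~\cite{neves} are here coupled consistently to all the modes of the bulk matter.

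\section{Bulk geometry}

The metric (\ref{lift}) is known in closed form throughout the bulk. In an orthonormal frame, its Riemann tensor is that of AdS$_5$ plus the purely tangential term
\begin{equation}
\frac{1}{W^2}\left[R_{\alpha\beta\gamma\delta}[g]-\frac\Lambda3\left(\eta_{\alpha\gamma}\eta_{\beta\delta}-\eta_{\alpha\delta}\eta_{\beta\gamma}\right)\right].
\end{equation}
Since $W>0$ on $[0,d]$, the bulk is regular over every regular point of the brane. For $\Lambda=0$, Result 1 survives the limit $d\to\infty$, in which $\kappa$ and $M$ stay finite. The curvature then diverges at the AdS horizon, as for the black string \cite{chr}. This is our reason for keeping the second brane.

Equations (\ref{F}) and (\ref{Tlift}) show how the Weyl fluid is shared between its two parts:
\begin{equation}
-{\cal E}_{\mu\nu}=\tfrac13\kappa^2\left(T^*_{\mu\nu}-\tfrac14T^{*\alpha}_{\ \alpha}g_{\mu\nu}\right),\qquad
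{\cal F}_{\mu\nu}=\kappa^2T^*_{\mu\nu}+{\cal E}_{\mu\nu},
\end{equation}
in agreement with Ref.~\cite{nv}. One quarter of the apparent dust density is bulk Weyl curvature. No energy crosses the brane.

Two features of the bulk matter are forced on us. The first is its tension. For any bulk, the trace of Eq.~(\ref{F}) is $2\kappa_5^2T_{nn}$, while ${\cal E}_{\mu\nu}$ is traceless. The density and mean pressure of the Weyl fluid therefore obey
\begin{equation}
\kappa^2(\rho^*-3p^*)=-2\kappa_5^2T_{nn}.
\end{equation}
The homogeneous form of this identity is known \cite{at}. Null radiation of positive energy has $T_{nn}\ge0$, and so does any gas of particles. For such matter $p^*\ge\rho^*/3$ at every point, whatever the energy exchange. A Vaidya bulk of positive energy can thus alter the dilution of $\rho^*$, but it cannot make the Weyl fluid pressureless.

The second feature is the dependence of the action on $\theta$. For a dust brane, Eq.~(\ref{Glift}) fixes the bulk density to be proportional to $W^{-2}$ and the tension to be half of it. The number density of strings varies as $W^{-3}$. Any cloud of identical strings along $y$ that supports the metric (\ref{lift}) must therefore have $U\propto W$ and ${\cal T}=U/2$.

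Suppose a single law ${\cal T}(U)$ held along the whole string. Since $U$ varies with $y$, this law would have $d{\cal T}/dU=1/2$. The squared longitudinal speed would be $-1/2$, and short waves would grow arbitrarily fast. The potential in Eq.~(\ref{action}) avoids this by separating the equilibrium profile from the elastic response. It keeps ${\cal T}=U/2$ at every height, while both squared wave speeds equal $+1/2$.

\section{Summary and discussion}

We have given a braneworld in which the Weyl fluid is cold dark matter at the level of the full nonlinear Einstein equations. The bulk matter comes from a local action and is causal, and the bulk is regular wherever the brane is. The linearized equations about any dust solution with $\Lambda=0$ split into ordinary general relativity, a radion and a massive tower. In the matter-dominated universe the last two decay, uniformly in wave number.

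The model does not dispense with new matter, since it places that matter in the bulk. It contains a negative-tension brane, and its world-sheet potential must match the warp factor. For $\Lambda=0$ this means equating the scale of an exponential potential to the AdS radius. We have not proposed a mechanism that produces the strings.

The exact solutions contain baryons either as test matter or as a comoving fraction fixed by an induced curvature term. General brane matter has been included only to first order. A treatment of the radiation era, which the microwave background requires, lies beyond these results.

Our stability theorem is linear and concerns the Einstein--de Sitter background. Nonlinear stability, and stability about collapsed halos, remain open, although Eqs.~(\ref{level}) apply to inhomogeneous dust as they stand. For $\Lambda>0$ the exact solutions persist, but the radion of the empty two-brane model is tachyonic \cite{gs}. A stable accelerating future is therefore likely to need a separate stabilizing field.

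\begin{thebibliography}{99}
\bibitem{rs} L. Randall and R. Sundrum, Phys. Rev. Lett. \textbf{83}, 3370 (1999); \textbf{83}, 4690 (1999).
\bibitem{sms} T. Shiromizu, K. Maeda and M. Sasaki, Phys. Rev. D \textbf{62}, 024012 (2000).
\bibitem{maartens} R. Maartens, Living Rev. Relativity \textbf{7}, 7 (2004).
\bibitem{pal} S. Pal, Phys. Rev. D \textbf{74}, 024005 (2006), gr-qc/0606085.
\bibitem{pal2} S. Pal, \emph{Brane cosmology, Weyl fluid, and density perturbations}, arXiv:0806.2505.
\bibitem{mirage} P. S. Apostolopoulos, N. Brouzakis, E. N. Saridakis and N. Tetradis, \emph{Mirage effects on the brane}, hep-th/0502115.
\bibitem{bubble} S. Banerjee, U. Danielsson, G. Dibitetto, S. Giri and M. Schillo, Phys. Rev. Lett. \textbf{121}, 261301 (2018).
\bibitem{sherpa} K. P. Sherpa, R. Pokhrel and T. K. Dey, \emph{Non-singular brane/bubble cosmologies in the presence of string cloud}, arXiv:2601.10350.
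\bibitem{fmq} S. Fichet, E. Meg\'{\i}as and M. Quir\'os, \emph{Cosmological dark matter from a bulk black hole}, arXiv:2212.13268; \emph{Holographic dark matter}, arXiv:2602.13393.
\bibitem{nv} R. Neves and C. Vaz, \emph{Brane world dynamics and conformal bulk fields}, hep-th/0302030.
\bibitem{kkop} P. Kanti, I. I. Kogan, K. A. Olive and M. Pospelov, \emph{Single-brane cosmological solutions with a stable compact extra dimension}, hep-ph/9912266.
\bibitem{kk} J. E. Kim and B. Kyae, \emph{Exact cosmological solution and modulus stabilization in the Randall--Sundrum model with bulk matter}, hep-th/0005139.
\bibitem{ekr} K. Enqvist, E. Keski-Vakkuri and S. R\"as\"anen, \emph{Constraints on brane and bulk ideal fluid in Randall--Sundrum cosmologies}, hep-th/0007254.
\bibitem{nv2} R. Neves and C. Vaz, \emph{On the stability of Randall--Sundrum braneworlds with conformal bulk fields}, hep-th/0409051.
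\bibitem{carter} B. Carter, Phys. Rev. D \textbf{41}, 3869 (1990); Phys. Rev. Lett. \textbf{74}, 3098 (1995); A. Vilenkin, Phys. Rev. D \textbf{41}, 3038 (1990).
\bibitem{cgr} C. Charmousis, R. Gregory and V. A. Rubakov, Phys. Rev. D \textbf{62}, 067505 (2000).
\bibitem{gl} R. Gregory and R. Laflamme, Phys. Rev. Lett. \textbf{70}, 2837 (1993).
\bibitem{pb} S. P. Patil and R. Brandenberger, \emph{Radion stabilization by stringy effects in general relativity}, hep-th/0401037.
\bibitem{adm} R. Arnowitt, S. Deser and C. W. Misner, \emph{The dynamics of general relativity}, gr-qc/0405109.
\bibitem{gt} J. Garriga and T. Tanaka, Phys. Rev. Lett. \textbf{84}, 2778 (2000).
\bibitem{neves} R. Neves, \emph{Braneworlds, conformal fields and the gravitons}, hep-th/0609151.
\bibitem{chr} A. Chamblin, S. W. Hawking and H. S. Reall, Phys. Rev. D \textbf{61}, 065007 (2000).
\bibitem{at} P. S. Apostolopoulos and N. Tetradis, \emph{The generalized dark radiation and accelerated expansion in brane cosmology}, hep-th/0509182.
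\bibitem{gs} U. Gen and M. Sasaki, Prog. Theor. Phys. \textbf{105}, 591 (2001).
\end{thebibliography}

\end{document}
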